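\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{teo*}{Theorem}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Proj}{\mathrm{Proj}\,}
\newcommand{\trdeg}{\mathrm{trdeg}}
\newcommand{\mn}{\mu_{\min}}
\newcommand{\mx}{\mu_{\max}}

\title{A birational normal form\\ for Poisson brackets of negative degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finitely generated non-negatively graded domain over $\C$, with a Poisson bracket of negative degree. We prove that its fraction field is built in three steps. One starts from a Poisson commutative differential field $K$, passes to the function field of a rationally connected, generically symplectic variety over $K$, and adjoins independent variables conjugate to elements of $K$. No assumption is made on the singularities of $A$ or on the algebraicity of its symplectic leaves. The result extends to filtered Poisson algebras, and applies to the cohomology of shifted Poisson algebras. We also prove a partial analogue for brackets of degree zero.
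\end{abstract}

\section*{Introduction}

Near a general point, a holomorphic Poisson manifold is the product of a symplectic vector space and of a manifold with zero bracket. Algebraic Poisson varieties have no such normal form. Darboux coordinates are usually transcendental, and so are the symplectic leaves. The birational substitute for the Darboux theorem is the Poisson Gelfand--Kirillov problem, which asks for the structure of the fraction field of a Poisson algebra.

Derived geometry singles out a natural class in which to ask this question. By a theorem of Melani \cite{Me}, an $n$-shifted Poisson bivector on an affine derived stack gives a homotopy Poisson bracket on its algebra of functions, and hence a bracket of degree $-n$ on cohomology. These structures are the input of the quantization program of \cite{CPTVV}. The algebras obtained in this way can be arbitrarily singular. Under natural finiteness and connectivity assumptions, their components belong to the following class, with $\ell=|n|$.

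\begin{defi*}
A \emph{Poisson domain of weight $\ell$} is a finitely generated graded $\C$-domain $A=\bigoplus_{i\geq 0}A_i$ with a Poisson bracket such that $\{A_i,A_j\}\subset A_{i+j-\ell}$.
\end{defi*}

Symmetric algebras of finite-dimensional Lie algebras and coordinate rings of conical symplectic singularities have positive weight. So does the associated graded of any non-negatively filtered associative algebra, whenever it is a finitely generated commutative domain. We show that positivity of the weight is by itself enough to force a normal form.

\begin{teo*}
Let $A$ be a Poisson domain of weight $\ell>0$, with fraction field $Q$ and generic rank $2r$. There are subfields $K\subset K'\subset Q$ generated by homogeneous elements, an integer $0\leq s\leq r$, and homogeneous elements $x_1,\dots,x_s\in K$ and $p_1,\dots,p_s\in Q$, with the following properties.
\begin{enumerate}
\item The $p_i$ are algebraically independent over $K'$, and $Q=K'(p_1,\dots,p_s)$. Every element of $A_m$ is a polynomial in the $p_i$ of degree at most $m/\ell$, with coefficients in $K'$.
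\item One has $\{x_i,p_j\}=\delta_{ij}$, $\{p_i,p_j\}\in K'$ and $\{K',p_i\}\subset K'$. The operators $\partial_i=\{-,p_i\}$ restrict to commuting derivations of $K$.
\item The field $K'$ is the Poisson centralizer of $K$, and $K$ is the Poisson center of $K'$. Moreover $K'$ is the function field of a rationally connected variety of dimension $2r-2s$ over $K$, on which the bracket is generically non-degenerate.
\end{enumerate}
\end{teo*}

Thus all the transcendence of the symplectic leaves comes from the differential field $(K,\partial_1,\dots,\partial_s)$, and it enters as it does in the cotangent bundle of a foliation. Every such differential field occurs. The theorem is false in weight zero, and it is false without finite generation.

For the symmetric algebra of a Lie algebra, the structure of the fraction field was determined by Vergne \cite{Ve} in the nilpotent case and by Tauvel and Yu \cite{TY} in the solvable case. Goodearl and Launois \cite{GL} treated a class of iterated Poisson polynomial rings with a torus action, and \cite{GZ} studies Poisson fields in two variables. In these works the Lie algebra or the tower of extensions is given in advance, whereas here the tower has to be found. Bell, Launois, Le\'on S\'anchez and Moosa \cite{BLLM} adjoined a conjugate variable to a differential algebra in order to disprove the Poisson Dixmier--Moeglin equivalence. Our theorem says that in positive weight this kind of construction is the only source of transcendental leaves. Its closest geometric relative is the theorem that a projective contact manifold is either Fano or a projectivized cotangent bundle \cite{KPSW,De}, which concerns cones that are smooth and symplectic outside the vertex.

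The proof has two known ingredients. One is the algebraicity criterion of Bogomolov--McQuillan and Campana--P\u aun \cite{BM,CP}. Algebraicity of foliations has recently been applied to Poisson Fano manifolds in \cite{DPPT}. The other is the flat affine structure on the leaves of a Lagrangian foliation \cite{We}, in its coisotropic version. The new observation is that the positive part of the Harder--Narasimhan filtration of the symplectic foliation is coisotropic, and that a comparison of slopes forces every regular function to be polynomial for the resulting affine structure.

We do not classify the symplectic factor $K'/K$, and we do not prove an analogue for skew fields. In weight zero, which includes cones over Poisson Fano manifolds, only part of the argument survives. In particular we do not settle Bondal's conjecture on their degeneracy loci, for which see \cite{DPPT}.

Section 1 fixes conventions and states the results we quote. Section 2 contains the slope arguments. In Section 3 we prove the theorem and apply it to filtered and to shifted Poisson algebras. Section 4 treats weight zero and shows that the hypotheses are needed.

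\section{Notations}

\begin{itemize}
\item $A$ is a Poisson domain of weight $\ell\geq0$, and $Q$ is its fraction field. We put $X_f=\{f,-\}$. The \emph{rank} $2r$ is the dimension of the $Q$-span of these derivations.

\item For a graded module $M$ we put $M(j)_i=M_{i+j}$, $M^*=\mathrm{Hom}_A(M,A)$ and $M_Q=Q\otimes_AM$. A submodule is \emph{saturated} if the quotient is torsion-free.

\item An element of $Q$ is \emph{homogeneous} if it is a quotient of homogeneous elements of $A$. If $A\neq A_0$, these elements span a graded ring $Q^h=Q_0[t,t^{-1}]$, where $Q_0$ is a field and $\deg t>0$. A subfield of $Q$ containing $\C$ and stable under the grading action of $\C^*$ is generated by homogeneous elements. Indeed, for $f$ in the subfield, $\lambda\cdot f$ is a rational function of $\lambda$. Its normalized coefficients are homogeneous, and they belong to the subfield by interpolation.

\item The \emph{constants} of a set of derivations of $Q$ are the elements killed by all of them. They form a subfield which is algebraically closed in $Q$.

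\item A variety over a field is \emph{rationally connected} if it is geometrically integral and a smooth projective model is rationally connected over the algebraic closure.

\item We use standard slope stability on normal polarized varieties in characteristic zero \cite{HL,Fl}. Harder--Narasimhan filtrations exist and are unique, and they restrict to those of a general complete intersection curve of large degree. Minimal slopes are additive under tensor products. A bundle on a smooth projective curve is ample if its minimal slope is positive.
\end{itemize}

We will also use the following two theorems.

\begin{teo}[Kaledin \cite{Ka}]\label{kal}
A Poisson bracket on an excellent noetherian domain over a field of characteristic zero extends to its normalization.
\end{teo}

\begin{teo}[Campana--P\u aun {\cite[Theorem 1.1]{CP}}]\label{cp}
Let $\mathcal G\subset T_W$ be a foliation on a complex projective manifold, and let $\alpha$ be a movable curve class. Suppose that $c_1(\mathcal E)\cdot\alpha>0$ for every non-zero torsion-free quotient $\mathcal E$ of $\mathcal G$. Then $\mathcal G$ is algebraically integrable, and the closure of a general leaf is rationally connected.
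\end{teo}

\section{Slopes and Hamiltonian derivations}

If $A=A_0$ and $\ell>0$, the bracket vanishes and the main theorem holds with $K=Q$. We therefore suppose $A\neq A_0$. By Theorem \ref{kal}, we may replace $A$ with the normalization of $A\otimes_{A_0}\Frac(A_0)$. This enlarges each $A_m$ and does not change $Q$.

Throughout this section, $A$ is thus a normal graded Poisson domain of dimension $d\geq1$. It is finitely generated over the field $k=A_0$, which is finitely generated over $\C$ and algebraically closed in $Q$. The bracket need not be $k$-linear. The graded module $T=\Der_\C(A)$ is finitely generated and torsion-free.

\subsection{Slopes of graded modules}

Since $A$ need not be generated in degree one, we define slopes on a cover. Suppose first that $d\geq2$. Choose a homogeneous system of parameters $f_1,\dots,f_d$ of a common degree $e$. Let $A'$ be the normalization of an irreducible component of
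$$(A\otimes_k\bar k)[y_1,\dots,y_d]/(y_i^e-f_i),\qquad \deg y_i=1 .$$
This is a graded domain. Its fraction field $Q'$ is Galois over $Q$, and the Galois group preserves the grading. The variety $Y=\Proj A'$ is normal and finite over $\mathbb P^{d-1}_{\bar k}$, and $L=\mathcal O_Y(1)$ is an ample line bundle. The complement of the vertex in $\Spec A'$ is the associated $\mathbb G_m$-bundle.

Given a finitely generated graded $A$-module $M$, let $\widetilde M$ be the reflexive hull of the sheaf on $Y$ defined by $A'\otimes_AM$. We denote by $\mn(M)$ and $\mx(M)$ its extreme Harder--Narasimhan slopes, normalized so that $L$ has slope $1$.

If $d=1$, then $A=k[t]$ and $M$ modulo torsion is a sum of modules $A(j)$. In this case $\mn(M)$ and $\mx(M)$ are the smallest and the largest of these $j$. In all cases we put $\mn(0)=+\infty$ and $\mx(0)=-\infty$.

\begin{lem}\label{slopes}
Let $M$ and $M'$ be finitely generated graded $A$-modules.
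\begin{enumerate}
\item[(a)] One has $\mn(M(j))=\mn(M)+j$, $\mn(M^*)=-\mx(M)$ and
$$\mn(M\otimes M')=\mn(M)+\mn(M') .$$
\item[(b)] If $M'$ is torsion-free and $\mn(M)>\mx(M')$, every map $M\to M'$ of degree zero vanishes.
\item[(c)] If $M$ is torsion-free, it has saturated graded submodules $M^{>0}$ and $M^{\geq0}$ with
$$\mn(M^{>0})>0\geq\mx(M/M^{>0}),\qquad \mn(M^{\geq0})\geq0>\mx(M/M^{\geq0}).$$
\end{enumerate}
\end{lem}

\begin{proof}
This is clear for $d=1$, so let $d\geq2$. Height one primes of $A'$ lie over height one primes of $A$, at which torsion-free modules are free. Hence, in codimension one, $M\mapsto\widetilde M$ commutes with duals and tensor products, and preserves short exact sequences of torsion-free modules. Assertions (a) and (b) follow from the corresponding facts on $Y$.

A step of the Harder--Narasimhan filtration of $\widetilde M$ determines a subspace of $Q'\otimes_AM$ stable under the grading action. By uniqueness it is stable under the Galois group, so it descends to a subspace of $M_Q$. Intersecting with $M$ gives (c).
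\end{proof}

\subsection{Positive modules of derivations}

\begin{prop}\label{alg}
Let $G\subset T$ be a saturated graded submodule, closed under the Lie bracket, with $\mn(G)>0$. Let $K$ be its field of constants. Then $G_Q=\Der_K(Q)$, and $Q$ is the function field of a rationally connected variety over $K$.
\end{prop}

\begin{proof}
For $a\in k$, the map $G\to A$ sending $\theta$ to $\theta(a)$ has degree zero. It vanishes by Lemma \ref{slopes}(b), so $k\subset K$. If $d=1$, then $G_Q$ is either $0$ or $\Der_k(k(t))$, and we are done.

Let $d\geq2$. Taking constants commutes with the extension $\bar k/k$. From now on only $k$-linear derivations are involved, so we may replace $k$ with $\bar k$. This field is abstractly isomorphic to $\C$, and Theorem \ref{cp} applies over it.

Let $q:P\to Y$ be the $\mathbb P^1$-bundle obtained from the complement of the vertex in $\Spec A'$ by adding two sections. Up to a positive multiple, their valuations restrict on $Q=Q_0(t)$ to the orders of vanishing $v_0$ and $v_\infty$ at $t=0$ and $t=\infty$. Choose a smooth projective compactification $W$ of the smooth locus of $\Spec A\setminus\{\text{vertex}\}$ on which $v_0$ and $v_\infty$ are divisors. The dominant rational map $\psi:P\dashrightarrow W$ then contracts no divisor. Let $\mathcal G\subset T_W$ be the foliation with generic fiber $G_Q$.

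We claim that the identification of generic fibers extends, outside a subset of codimension two, to a morphism
\begin{equation}\label{comp}
q^*\widetilde G\longrightarrow\psi^*\mathcal G .
\end{equation}
Away from the two sections it is an isomorphism in codimension one, because $G$ is saturated. The generic fiber of $\widetilde G$ is spanned by derivations of $Q$ of degree zero. Such a derivation preserves $Q_0$ and sends $t$ into $Q_0t$. It therefore preserves the valuation rings of $v_0$ and $v_\infty$, which proves the claim along the two sections.

Let $C\subset Y$ be a general complete intersection curve of large degree, with $C=Y$ if $d=2$. The bundle $\widetilde G|_C$ is ample. Let $C'$ be the intersection of $q^{-1}(C)$ with a general very ample divisor of $P$. It is finite over $C$, so $q^*\widetilde G|_{C'}$ is ample too. The curves $C'$ cover $P$, and a general one avoids any prescribed subset of codimension two. Hence $\alpha=\psi_*[C']$ is a movable class on $W$.

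Let $\mathcal E$ be a non-zero torsion-free quotient of $\mathcal G$. Since $\psi$ contracts no divisor, $\mathcal E$ is locally free along the image of a general $C'$. By (\ref{comp}), the bundle $\psi^*\mathcal E|_{C'}$ receives a generically surjective map from an ample bundle. Thus $c_1(\mathcal E)\cdot\alpha>0$, and Theorem \ref{cp} gives the result.
\end{proof}

\subsection{The coisotropic part of the symplectic foliation}

Let $F\subset T$ be the saturation of the submodule generated by the Hamiltonian derivations. It is graded, of rank $2r$, and closed under the Lie bracket. For $\xi\in F^*$, the formula
\begin{equation}\label{pi}
\pi(\xi)(g)=-\xi(X_g)
\end{equation}
defines a derivation of $A$. If we write $df$ for the restriction of the differential of $f$ to $F$, then $\pi(df)=X_f$. The elements $df$ span $F^*_Q$, so we obtain a map of degree zero
$$\pi:F^*(\ell)\longrightarrow F ,$$
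which is an isomorphism over $Q$. The pairing $(\xi,\eta)\mapsto\eta(\pi\xi)$ is a symplectic form on $F^*_Q$. We put
$$G=\begin{cases}F^{>0}&\text{if }\ell>0,\\ F^{\geq0}&\text{if }\ell=0,\end{cases}
\qquad N=(F/G)^*\subset F^*,\qquad c=\mn(N(\ell)),$$
and we let $s$ be the rank of $N$. By Lemma \ref{slopes}, in both cases $c>0$ and $c\geq\ell$.

\begin{lem}\label{coiso}
The module $G$ is closed under the Lie bracket, and $\pi(N)\subset G$. In particular $N_Q$ is isotropic, and $s\leq r$.
\end{lem}

\begin{proof}
The Lie bracket induces an $A$-linear map $G\otimes G\to F/G$ of degree zero. In both cases $2\mn(G)>\mx(F/G)$, so this map vanishes. The composite $N(\ell)\to F\to F/G$ vanishes because $c>0\geq\mx(F/G)$.
\end{proof}

For $\theta\in G$ and $\eta\in N$, consider the Lie derivative
$$(L_\theta\eta)(v)=\theta(\eta(v))-\eta([\theta,v]),\qquad v\in F .$$
It belongs to $N$, because $G$ is closed under the bracket. It is $A$-linear in $\theta$, because $\eta(\theta)=0$. This is Bott's partial connection on $N$.

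\subsection{Regular functions are polynomial}

The following proposition is the central step. The derivations $D_i$ appearing in it have poles in general, and their iterates have poles of increasing order. The proof assembles these iterates into a tensor without poles.

\begin{prop}\label{poly}
Let $\xi_1,\dots,\xi_s$ be a basis of $N_Q$, put $D_i=\pi(\xi_i)$, and suppose that $L_{D_i}\xi_j=0$ for all $i,j$. Then for every $g\in A_m$ one has
$$D_{i_1}\cdots D_{i_j}\,g=0\qquad\text{whenever }jc>m .$$
\end{prop}

\begin{proof}
We define maps $\Phi_j:N^{\otimes j}\to A$ by induction. Put $\Phi_0=g$ and
$$\Phi_{j+1}(\xi,\eta_1,\dots,\eta_j)=\pi(\xi)\big(\Phi_j(\eta_1,\dots,\eta_j)\big)-\sum_{i=1}^j\Phi_j(\eta_1,\dots,L_{\pi(\xi)}\eta_i,\dots,\eta_j).$$
The right hand side is an element of $A$, by Lemma \ref{coiso}. It is $A$-linear in $\xi$ because Bott's connection is, and it is $A$-linear in each $\eta_i$ by the Leibniz rule. Since $\pi$ lowers degrees by $\ell$, we obtain maps of degree zero
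$$\Phi_j:N(\ell)^{\otimes j}\longrightarrow A(m).$$
The source has minimal slope $jc$ and the target has slope $m$. Hence $\Phi_j=0$ for $jc>m$.

The recursive formula remains valid for the $Q$-multilinear extensions of the $\Phi_j$. When the arguments are among the $\xi_i$, the Lie derivatives vanish. It follows that
$$\Phi_j(\xi_{i_1},\dots,\xi_{i_j})=D_{i_1}\cdots D_{i_j}\,g ,$$
which proves the proposition.
\end{proof}

To extract coordinates we need a graded form of a standard consequence of the slice theorem for locally nilpotent derivations (see \cite{Fr}).

\begin{lem}\label{slice}
Let $D_1,\dots,D_s$ be commuting homogeneous derivations of $Q^h$, linearly independent over $Q$. Suppose that each element of $A$ is killed by all sufficiently long products of the $D_i$. Let $K'\subset Q$ be their field of constants. Then there are homogeneous $p_1,\dots,p_s$, algebraically independent over $K'$, such that
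$$D_ip_j=\delta_{ij},\qquad A\subset K'[p_1,\dots,p_s].$$
\end{lem}

\begin{proof}
Let $S\subset Q^h$ be the graded subring of the elements killed by all sufficiently long products. It contains $A$. Every non-zero homogeneous element of its ring of constants $S^D$ is invertible. We show by induction on $s$ that $S=S^D[p_1,\dots,p_s]$ with $D_i=\partial/\partial p_i$. The induction runs over all graded $\C$-domains with $s$ independent, commuting, homogeneous, locally nilpotent derivations whose non-zero homogeneous constants are invertible.

Choose a homogeneous $g$ with $D_1g\neq0$, and a monomial $D^\alpha$ of maximal length such that $D^\alpha D_1g\neq0$. This element is a homogeneous constant, so $p_1=D^\alpha g/D^\alpha D_1g$ satisfies $D_1p_1=1$. Taylor's formula gives $S=S_1[p_1]$, a polynomial ring over $S_1=\ker D_1$.

The derivations $D_2,\dots,D_s$ remain independent on $S_1$, since a combination of them vanishing on $S_1$ would be a multiple of $D_1$. By induction $S_1=S^D[p_2,\dots,p_s]$, with $D_ip_j=\delta_{ij}$ for $j\geq2$. The elements $D_ip_1$ for $i\geq2$ lie in $S_1$, and they are the coefficients of a closed polynomial $1$-form. Hence $D_ip_1=D_if$ for all $i\geq 2$ and some $f\in S_1$, which we may take homogeneous of the same degree as $p_1$. Replacing $p_1$ with $p_1-f$ completes the induction.

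Finally $Q=\Frac(S^D)(p_1,\dots,p_s)$, so that $K'=\Frac(S^D)$.
\end{proof}

\section{The normal form and its applications}

\begin{proof}[Proof of the main theorem]
We keep the notations of Section 2, with $\ell>0$. Let $K$ be the field of constants of $G$. It is stable under the grading action, hence generated by homogeneous elements. By Lemma \ref{coiso} and Proposition \ref{alg}, we have $G_Q=\Der_K(Q)$.

It follows that $N_Q$ is spanned by the $dx$ with $x\in K$. Choose homogeneous $x_1,\dots,x_s\in K$ whose differentials form a basis of $N_Q$. For $x\in K$, Lemma \ref{coiso} gives $X_x=\pi(dx)\in G_Q$, so that $\{K,K\}=0$. In particular the derivations $D_i=X_{x_i}$ commute. They are linearly independent, and $L_{D_i}dx_j=d\{x_i,x_j\}=0$.

Let $K'$ be the field of constants of the $D_i$. Proposition \ref{poly} and Lemma \ref{slice} give homogeneous $p_j$ with $\{x_i,p_j\}=\delta_{ij}$ and $A\subset K'[p_1,\dots,p_s]$. An element of $A_m$ has degree at most $m/c\leq m/\ell$ in the $p_j$. This proves (1).

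Let $x\in K$, and write $dx=\sum a_j\,dx_j$ in $N_Q$. Applying $L_\theta$ for $\theta\in G$, we find $\theta(a_j)=0$. Thus
$$X_x=\sum_j a_jD_j\qquad\text{with }a_j\in K .$$
This shows that $K'$ is the centralizer of $K$, and hence a Poisson subfield containing $K$. It also shows that $\{x,p_i\}=a_i$ belongs to $K$.

Each $D_j$ is a derivation of the bracket, and it sends the $p_i$ and the elements of $K'$ to complex numbers. It therefore kills $\{p_i,p_{i'}\}$ and $\{K',p_i\}$, so these lie in $K'$. The commutator of $\partial_i$ and $\partial_{i'}$ is, up to sign, the bracket with $\{p_i,p_{i'}\}\in K'$, and it vanishes on $K$. This proves (2).

Inside $\Omega_{Q/\C}$, the subspace $Q\,dK'$ is the annihilator of $\pi(N_Q)$. Its image in $F^*_Q$ is the symplectic orthogonal $N_Q^\perp$. The subspace $Q\,dK$ is the annihilator of $G_Q$, that is, the full inverse image of $N_Q$. We obtain an isomorphism
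$$Q\otimes_{K'}\Omega_{K'/K}\cong N_Q^\perp/N_Q$$
which is compatible with the skew-symmetric forms. The right hand side is symplectic of dimension $2r-2s$. Hence $K'$ has transcendence degree $2r-2s$ over $K$, and its bracket is non-degenerate over $K$. A central element of $K'$ is then algebraic over $K$, so it belongs to $K$.

By Proposition \ref{alg}, $Q$ is the function field of a rationally connected variety over $K$. This variety dominates any model of $K'$, which is therefore rationally connected too. This proves (3).
\end{proof}

The theorem has a version in which no grading appears. Let us call a Poisson domain $B$ over $\C$ \emph{filtered} if it has an exhaustive increasing algebra filtration $(B_{\leq i})_{i\geq0}$, with finitely generated Rees algebra, such that
$$\{B_{\leq i},B_{\leq j}\}\subset B_{\leq i+j-1},\qquad B_{\leq -1}=0 .$$
Examples are given by the polynomial brackets which lower some weighted degree. The quotient of a filtered Poisson domain by a Poisson prime ideal is again filtered.

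\begin{cor}\label{filt}
Let $B$ be a filtered Poisson domain. Then $\Frac(B)$ has subfields $K\subset K'$ and elements $x_i,p_i$ satisfying (1), (2) and (3), where the elements of $B_{\leq m}$ are polynomials of degree at most $m$.
\end{cor}

\begin{proof}
The Rees algebra $\bigoplus B_{\leq i}t^i$, with the bracket $\{at^i,bt^j\}=\{a,b\}t^{i+j-1}$, has weight one. Apply the theorem to it. The element $t$ is central, so it lies in $K$ by (3). Hence $K=K_0(t)$ and $K'=K'_0(t)$, where $K_0\subset K'_0\subset\Frac(B)$ are the subfields of degree zero.

Multiplying $x_i$ and $p_i$ by opposite powers of $t$, we may suppose that $x_i$ has degree zero. Then $p_i$ has degree one. The fields $K_0\subset K'_0$ and the elements $x_i$ and $p_i/t$ have the required properties.
\end{proof}

Let $Z$ be the Poisson center of $Q=\Frac(B)$. The integer
$$\epsilon=\trdeg_\C\,Q-2r-\trdeg_\C\,Z$$
is the codimension of a very general symplectic leaf in its Zariski closure. It vanishes exactly when the general leaves are algebraic.

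\begin{cor}\label{leaves}
Let $B$ be a filtered Poisson domain.
\begin{enumerate}
\item[(a)] The center $Z$ is the field of constants of $(K,\partial_1,\dots,\partial_s)$, and $\epsilon=\trdeg_Z\,K-s$.
\item[(b)] If $\Spec B$ is not ruled, or if $Q$ contains no pair with $\{x,p\}=1$, then the general symplectic leaves are algebraic and rationally connected.
\item[(c)] If $B$ has rank two and $\epsilon>0$, then $Q=K(p)$, where $\{K,K\}=0$ and $\{-,p\}$ is a derivation of $K$.
\end{enumerate}
\end{cor}

\begin{proof}
A central element lies in $K$ by (3), and an element of $K$ is central exactly when it commutes with the $p_i$. Since $\trdeg_K\,Q=2r-s$, this gives (a). Either hypothesis of (b) forces $s=0$, so that $Q=K'$ and $Z=K$. In (c) we must have $s=1$. Then $K'$ is algebraic over $K$, and hence equal to it.
\end{proof}

In case (c), the Poisson ring $K[p]\supset B$ has an explicit quantization with no formal parameter, namely the Ore extension of $K$ by the derivation $\{p,-\}$.

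We now return to shifted Poisson structures. We follow the convention of \cite{Me}, in which the bracket of a $P_{n+1}$-algebra has degree $-n$.

\begin{cor}
Let $n\neq0$ be even, and let $R$ be a homotopy $P_{n+1}$-algebra over $\C$. Suppose that $H^{\mathrm{ev}}(R)$ is finitely generated, and that it is concentrated in non-positive degrees if $n<0$ and in non-negative degrees if $n>0$. Then Corollaries \ref{filt} and \ref{leaves} apply to the quotient of $H^{\mathrm{ev}}(R)$ by any Poisson prime ideal.
\end{cor}

\begin{proof}
Grade $H^{\mathrm{ev}}(R)$ by the absolute value of the cohomological degree. Its bracket then has degree $-|n|$, and the image of the filtration by degree makes the quotient a filtered Poisson domain.
\end{proof}

By the main theorem of \cite{Me}, the case $n<0$ includes the affine derived schemes with an $n$-shifted Poisson bivector and finitely generated even cohomology. The case $n>0$ includes the $E_{n+1}$-algebras satisfying the stated hypothesis on cohomology, since only the induced bracket on cohomology is used. Minimal primes are Poisson in characteristic zero, so every irreducible component is covered.

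\section{Weight zero and the role of the hypotheses}

In weight zero the module $G$ may have summands of slope zero, and it need not be algebraically integrable. The polynomial variables are nevertheless still present.

\begin{teo}\label{zero}
Let $A\neq\C$ be a normal Poisson domain of weight zero with $A_0=\C$, and let $s$ be the rank of $F/F^{\geq0}$. There are a Poisson subfield $K'\subset Q$ of rank $2r-2s$ and homogeneous elements $p_1,\dots,p_s$, algebraically independent over $K'$, such that $A\subset K'[p_1,\dots,p_s]$. Moreover $\Proj A$ is birational to a product $V\times\mathbb P^s$. In particular, if $\Proj A$ is not ruled, then $\mn(F)\geq0$.
\end{teo}

\begin{proof}
For $\xi,\eta\in N_Q$ we have $\eta(\pi\xi)=0$. The usual formula for the Koszul bracket of $1$-forms thus reads
\begin{equation}\label{koszul}
[\pi\xi,\pi\eta]=\pi\big(L_{\pi\xi}\eta-L_{\pi\eta}\xi\big).
\end{equation}
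Hence the saturation $H$ of $\pi(N)$ in $T$ is closed under the Lie bracket. The map $N\to H/H^{>0}$ vanishes because $c>0$, so $H=H^{>0}$. By Proposition \ref{alg}, we have $H_Q=\Der_{K'}(Q)$, where $K'$ is the field of constants of $H$.

Choose a homogeneous transcendence basis $(u_i)$ of $K'$. Since $H\subset G$, the annihilator of $G_Q$ in $\Omega_{Q/\C}$ is a subspace of $\bigoplus Q\,du_i$. It is stable under the grading action. It is also stable under the Lie derivatives along $H_Q$, which act by differentiating the coefficients. Its basis in reduced echelon form is therefore homogeneous, with coefficients in $K'$.

Choose $s$ members $\xi_1,\dots,\xi_s$ of this basis which restrict to a basis of $N_Q$. They are killed by the Lie derivatives along $H_Q$. By (\ref{koszul}) the derivations $D_i=\pi(\xi_i)$ commute, and their field of constants is $K'$. Proposition \ref{poly} and Lemma \ref{slice} now give the $p_i$.

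By (\ref{pi}), an element $u$ belongs to $K'$ if and only if $X_u\in G_Q$. As $G$ is closed under the Lie bracket, $K'$ is a Poisson subfield. The image of $Q\,dK'$ in $F_Q^*$ is $N_Q^\perp$, so its rank is $2r-2s$.

If $K'$ were contained in $Q_0$, the $\xi_i$, the $D_i$ and the $p_i$ would all have degree zero, and we would get $Q=Q_0$. Hence $K'=K'_0(u)$, with $u$ homogeneous of non-zero degree. The field $Q_0$ is generated over $K'_0$ by the Laurent monomials of degree zero in $u,p_1,\dots,p_s$. These form a lattice of rank $s$, so $Q_0$ is purely transcendental of degree $s$ over $K'_0$.
\end{proof}

\begin{rem}
The anticanonical ring of a Poisson Fano manifold is a Poisson domain of weight zero \cite{Po}. Theorem \ref{zero} applies to it, and to the normalizations of its quotients by homogeneous Poisson primes other than the irrelevant ideal.
\end{rem}

We end with three examples showing that the main theorem is sharp.

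\medskip\noindent\emph{The differential field is arbitrary.} Let $K$ be a finitely generated field over $\C$, with commuting and linearly independent derivations $\partial_1,\dots,\partial_s$. Choose a finitely generated subalgebra $A_0$ with fraction field $K$ which is stable under the $\partial_i$. Let $A=A_0[p_1,\dots,p_s]$, with $\deg p_i=1$ and
$$\{A_0,A_0\}=0,\qquad\{a,p_i\}=\partial_ia,\qquad\{p_i,p_j\}=0 .$$
This is a Poisson domain of weight one. After inverting the non-zero elements of $A_0$, the module $F$ is freely generated by the $\partial/\partial p_i$ and the $\partial_i$. Thus $F\cong A(1)^s\oplus A^s$, and our construction gives back $K'=K$ together with the span of the $\partial_i$.

\medskip\noindent\emph{The weight must be positive.} Let $B=\C[x,y,z]$ with
$$\{y,z\}=a_1yz,\qquad\{z,x\}=a_2zx,\qquad\{x,y\}=a_3xy,$$
where the $a_i$ are linearly independent over $\mathbb Q$. This bracket has weight zero and rank two. Embed $\Frac(B)$ in $\C((x))((y))((z))$. The bracket of two monomials is a multiple of their product, and it vanishes when they are inverse to each other. So every bracket has zero constant term, and no bracket equals $1$ (compare \cite{GL}).

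A normal form would therefore have $s=0$, and $K$ would be central of transcendence degree one. But the exponent of each monomial in a central element is proportional to $(a_1,a_2,a_3)$, and hence zero. The center is $\C$, so no normal form exists.

\medskip\noindent\emph{Finite generation is needed.} With the same $B$, put $A=\C\oplus t^2B[t]$, graded by the degree in $t$, with the bracket $t^{-1}\{-,-\}_B$ and $t$ central. This is a graded Poisson domain whose bracket has degree $-1$. As in the proof of Corollary \ref{filt}, a normal form for its fraction field would give one for $\Frac(B)$, which is impossible.

\begin{thebibliography}{CPTVV}

\bibitem[BLLM]{BLLM} J. Bell, S. Launois, O. Le\'on S\'anchez, R. Moosa, \emph{Poisson algebras via model theory and differential-algebraic geometry}, J. Eur. Math. Soc. 19 (2017).

\bibitem[BM]{BM} F. Bogomolov, M. McQuillan, \emph{Rational curves on foliated varieties}, in: Foliation theory in algebraic geometry, Springer, 2016.

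\bibitem[CP]{CP} F. Campana, M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019), arXiv:1508.02456.

\bibitem[CPTVV]{CPTVV} D. Calaque, T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi, \emph{Shifted Poisson structures and deformation quantization}, J. Topol. 10 (2017).

\bibitem[De]{De} J.-P. Demailly, \emph{On the Frobenius integrability of certain holomorphic $p$-forms}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem[DPPT]{DPPT} S. Druel, J. V. Pereira, B. Pym, F. Touzet, \emph{Bondal's conjecture in dimension five}, arXiv:2606.03424.

\bibitem[Fl]{Fl} H. Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. 59 (1984).

\bibitem[Fr]{Fr} G. Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, second edition, Springer, 2017.

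\bibitem[GL]{GL} K. R. Goodearl, S. Launois, \emph{The Dixmier--Moeglin equivalence and a Gel'fand--Kirillov problem for Poisson polynomial algebras}, Bull. Soc. Math. France 139 (2011), arXiv:0705.3486.

\bibitem[GZ]{GZ} K. R. Goodearl, J. J. Zhang, \emph{Poisson fields of two variables}, arXiv:2605.24835.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[Ka]{Ka} D. Kaledin, \emph{Normalization of a Poisson algebra is Poisson}, Proc. Steklov Inst. Math. 264 (2009).

\bibitem[KPSW]{KPSW} S. Kebekus, T. Peternell, A. Sommese, J. Wi\'sniewski, \emph{Projective contact manifolds}, Invent. Math. 142 (2000).

\bibitem[Me]{Me} V. Melani, \emph{Poisson bivectors and Poisson brackets on affine derived stacks}, Adv. Math. 288 (2016).

\bibitem[Po]{Po} A. Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. 84 (1997).

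\bibitem[TY]{TY} P. Tauvel, R. W. T. Yu, \emph{Alg\`ebres de Poisson et alg\`ebres de Lie r\'esolubles}, Comm. Algebra 38 (2010).

\bibitem[Ve]{Ve} M. Vergne, \emph{La structure de Poisson sur l'alg\`ebre sym\'etrique d'une alg\`ebre de Lie nilpotente}, Bull. Soc. Math. France 100 (1972).

\bibitem[We]{We} A. Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Adv. Math. 6 (1971).

\end{thebibliography}

\end{document}
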